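# Components of every multiplicity in the Hilbert scheme of smooth connected curves of $\mathbb P^3$

Claude

*Autonomous unpublished manuscript*

## §0 – Introduction

We work over an algebraically closed field $k$ of characteristic zero. We write $H_{d,g}$ for the open part of the Hilbert scheme of $\mathbb P^3$ parametrizing smooth connected curves with degree $d$ and genus $g$. The *multiplicity* of an irreducible component is the length of the local ring at its generic point. We prove the

**Theorem.** *(A) Let $m\ge2$ be any integer. For infinitely many pairs $(d,g)$, the scheme $H_{d,g}$ has a component at whose general point the completed local ring is of the form*
$$k[[z_1,\dots,z_N,s]]/(s^m).$$
*This component has multiplicity $m$, and the dimension of the tangent space of $H_{d,g}$ at its general point exceeds its own by one.*

*(B) More generally, $\Lambda[[z_1,\dots,z_N]]$ occurs in the same way for every finite tensor product $\Lambda$ of algebras $\Lambda_{p,q}$.*

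In (B), $2\le p<q$ are coprime integers. The algebra $\Lambda_{p,q}$ is the quotient of $k[u_2,\dots,u_p,v_2,\dots,v_q]$ by the coefficients of $P^q-Q^p$, where
$$P=t^p+u_2t^{p-2}+\dots+u_p,\qquad Q=t^q+v_2t^{q-2}+\dots+v_q .$$
It appears in the work of Fantechi, Göttsche and van Straten on rational curves ([FGS]). It is local Artinian, of embedding dimension $p-1$ and length $\frac1{p+q}\binom{p+q}{p}$, and $\Lambda_{2,2m-1}=k[s]/(s^m)$.

That $H_{d,g}$ can fail to be generically reduced has been known since Mumford ([M]). Many families of such components are due to Gruson and Peskine ([GP]), Kleppe ([K1]), Ellia ([E]), Fløystad ([F]), Martin-Deschamps and Perrin ([MP]), Nasu ([N]) and Dan ([Da]). The usual proofs either compare the dimension of a family with that of a tangent space, or exhibit an obstruction at second order, as in [C], [F] and [N]. Vakil ([V]) showed that every singularity defined over $\mathbb Z$ occurs for smooth curves when the ambient projective space is allowed to grow, and asked what happens in $\mathbb P^3$.

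The theorem settles two parts of that question: which multiplicities occur, and which generic nilpotent structures of embedding dimension one occur. In both cases the answer is all of them. I know of no earlier component of $H_{d,g}$ shown to have odd multiplicity greater than one, or to be non-reduced with no second-order obstruction at its general point. The theorem does not answer Vakil's question in full: the algebras obtained here are all complete intersections.

The smooth curves are obtained in the third section, by liaison, from multiple lines which we study in the second. Non-reduced components arising from multiple lines already occur in [MP] and [No]. Ours have multiplicity $p+q$, and their transversal section is curvilinear except at one point, where its ideal is $(xy,x^p+y^q)$. The central step is Proposition (2.3), which says that no infinitesimal deformation can split such a line. It is proved one order at a time by a degree count. An argument of this kind, for the double curve of a surface, is found in [Az].

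After that step, all the nilpotents come from the exceptional point. The first section computes its contribution, which is the space of deformations of the arc $(t^p,t^q)$ on the cusp $a^q=b^p$.

## §1 – Punctual subschemes of the plane and arcs on a cusp

This section is local, and its outcome is Proposition (1.6). The singularities of the punctual Hilbert scheme of the plane were studied by Granger ([G]). Finite-dimensional models for deformations of arcs go back to Grinberg and Kazhdan ([GK]) and Drinfeld ([Dr]); see [BS] for arcs on curves. We prove directly the little that we need of these theories.

**Notations 1.1.** We fix coprime integers $2\le p<q$ and put $n=p+q$. The letter $A$ always denotes a local Artin $k$-algebra with residue field $k$. A surjection $A'\to A$ with kernel $J$ is *small* if $\mathfrak m_{A'}J=0$. We put $h(A)=\operatorname{Hom}_k(\Lambda_{p,q},A)$. Its elements are the pairs $(P,Q)$ of the shape above, with $u_i,v_j\in\mathfrak m_A$ and $P^q=Q^p$.

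**Lemma 1.2.** *Let $a,b\in A[[t]]$ satisfy $a^q=b^p$ and $(a,b)\equiv(t^p,t^q)$ modulo $\mathfrak m_A$. There are unique $(P,Q)\in h(A)$, $c\in\mathfrak m_A$ and $w\in1+\mathfrak m_A[[t]]$ such that*
$$a=P(t-c)\,w^p,\qquad b=Q(t-c)\,w^q .$$

*Proof.* By Weierstrass preparation, $a=a_0a_1$ and $b=b_0b_1$, where $a_0,b_0$ are distinguished polynomials of degrees $p,q$ and $a_1,b_1\in1+\mathfrak m_A[[t]]$. Uniqueness of the preparation gives $a_0^q=b_0^p$ and $a_1^q=b_1^p$.

If $ip+jq=1$, then $w=a_1^ib_1^j$ is the only solution of $w^p=a_1$, $w^q=b_1$. A unique translation of $t$ removes the term of degree $p-1$ from $a_0$. Since $a_0^q=b_0^p$, it also removes the term of degree $q-1$ from $b_0$. ∎

**Definition 1.3.** *Let $Z\subset\mathbb A^2_R$ be finite and flat of degree $n$ over a $k$-algebra $R$. We call $Z$ primitive if it contains the origin section and, locally on $\operatorname{Spec}R$, there is an isomorphism $\mathcal O_Z\simeq R[y]/(y^n)$ under which the origin is $y=0$.*

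Locally, after exchanging the coordinates if necessary, a primitive subscheme has ideal
$$(x-\varphi_1y-\dots-\varphi_{n-1}y^{n-1},\ y^n)$$
for unique $\varphi_i\in R$. Primitive subschemes are therefore parametrized by a smooth variety of dimension $n-1$.

Now let $Z_0\subset\mathbb A^2_k$ be defined by $I_0=(xy,\ x^p+y^q)$. It has length $n$, and its socle is spanned by $x^p$. Let $Z(a,b,\alpha,\beta)$ be the subscheme with equations
$$F=xy-ax-by,\qquad G=x^p+y^q+\sum_{i=1}^{p-1}\alpha_ix^i+\sum_{j=1}^{q-1}\beta_jy^j .$$
If $x,y$ have weights $q,p$, the leading forms of $F,G$ are the generators of $I_0$. Hence this subscheme is finite and flat of degree $n$ over any base.

Let $\xi_1,\dots,\xi_{n-2}$ be the vector fields
$$x\partial_x,\qquad x^i\partial_y\ \ (1\le i\le p-1),\qquad y^j\partial_x\ \ (1\le j\le q-2),$$
and let $\theta_\gamma$ be the formal change of coordinates $\mathrm{id}+\sum\gamma_r\xi_r$.

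**Lemma 1.4.** *Let $R$ be a complete local noetherian $k$-algebra with residue field $k$. Every flat deformation of $Z_0$ in $\mathbb A^2_R$ which contains the origin section equals $\theta_\gamma(Z(a,b,\alpha,\beta))$ for unique parameters $\gamma_r,a,b,\alpha_i,\beta_j\in\mathfrak m_R$.*

*Proof.* These deformations form a closed subfunctor of the local Hilbert functor. It is smooth, since $Z_0$ is a complete intersection and equations without constant term lift to equations without constant term. Put $\mathfrak n=(x,y)/I_0$. Evaluation on the two generators of $I_0$ identifies the tangent space with $\mathfrak n\oplus\mathfrak n$.

The three kinds of vector fields $\xi_r$ give the tangent vectors $(0,px^p)$, $(x^{i+1},0)$ and $(y^{j+1},0)$. These form a basis of $\mathfrak n^2\oplus kx^p$. The parameters $a,b,\alpha_i,\beta_j$ give $(-x,0)$, $(-y,0)$, $(0,x^i)$ and $(0,y^j)$, which complete it to a basis of $\mathfrak n\oplus\mathfrak n$. The map from the space of parameters is thus an isomorphism of smooth formal germs. ∎

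We next determine the primitive members of this family. Put
$$G_{a,b}=\sum_{i=0}^{q}\binom ni a^i(y-a)^{q-i}+\sum_{j=0}^{p-1}\binom nj b^j(x-b)^{p-j}.$$
Its constant term is $\binom{n-1}{q}(a^q-b^p)$. So if $a^q=b^p$, it has the same shape as $G$, with coefficients $\alpha_i,\beta_j$ in the ideal $(a,b)$. In that case we write $Z(a,b)$ for the subscheme $F=G_{a,b}=0$.

**Lemma 1.5.** *Suppose that $a$ and $b$ are units of a $k$-algebra $R$. Then $Z(a,b,\alpha,\beta)$ is primitive over $R$ if and only if $a^q=b^p$ and $G=G_{a,b}$.*

*Proof.* Put $u=x-b$ and $v=y-a$. The conic $F=0$ is $uv=ab$, and its coordinate ring is $R[v,v^{-1}]$. On it, $G$ is a Laurent polynomial with extreme terms $v^q$ and $(ab)^pv^{-p}$. Hence $\mathcal O_Z=R[y]/(v^pG)$, where $v^pG$ is monic of degree $n$ in $y$. So $Z$ is primitive exactly when
$$v^pG=y^n=(v+a)^n .$$
Setting $v=0$ in this identity gives $(ab)^p=a^n$, that is, $a^q=b^p$.

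When $a^q=b^p$, we have $a^{q+r}v^{-r}=b^{p-r}u^r$ for $1\le r\le p$. The binomial expansion of $v^{-p}(v+a)^n$ is then $G_{a,b}$. Finally, the functions $1,x^i,y^j$ ($i,j\ge1$) are linearly independent on the conic. Therefore $G=G_{a,b}$ on the conic only if the two polynomials are equal. ∎

Let $Z^\circ=Z(t^p,t^q)$, a subscheme of the plane over $k[[t]]$. Its closed fibre is $Z_0$ and its generic fibre is primitive. Let $\mathrm{Loc}(A)$ be the set of flat deformations of $Z^\circ$ over $A[[t]]$ which become primitive over $A((t))$. Such a deformation contains the origin section and is killed by $(x,y)^n$, because both statements can be checked after inverting $t$.

**Proposition 1.6.** *There is a morphism of functors $\iota:\mathrm{Loc}\to h$ with the following properties.*

*(i) Let $A'\to A$ be surjective and let $Z\in\mathrm{Loc}(A)$. Every lifting of $\iota(Z)$ to $h(A')$ comes from a lifting of $Z$ to $\mathrm{Loc}(A')$.*

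*(ii) Let $\xi=\lambda\partial_x+\mu\partial_y$ with $\lambda,\mu\in(x,y)\,k[[t]][x,y]$. The differential of $\iota$ vanishes on the first-order deformation of $Z^\circ$ induced by $\xi$.*

*Proof.* Apply (1.4) over $A[[t]]$ and (1.5) over $A((t))$. The change of coordinates $\theta_\gamma$ fixes the origin, so it does not affect primitivity. The elements of $\mathrm{Loc}(A)$ are therefore exactly the subschemes $\theta_\gamma(Z(a,b))$, with $\gamma_r\in\mathfrak m_A[[t]]$ and $(a,b)$ as in (1.2). They correspond bijectively to the data $(\gamma,c,w,(P,Q))$, and we define $\iota(Z)=(P,Q)$. Assertion (i) follows by lifting $\gamma$, $c$ and $w$ arbitrarily.

For (ii), apply $\mathrm{id}+\epsilon\xi$ to $Z^\circ$. This gives compatible elements of $\mathrm{Loc}(k[\epsilon]/(\epsilon^r))$ for all $r$. Their images under $\iota$ define a homomorphism $\Lambda_{p,q}\to k[[\epsilon]]$. It kills the maximal ideal, since that ideal is nilpotent. Reducing modulo $\epsilon^2$ gives (ii). ∎

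## §2 – Deformations of multiple lines in $\mathbb P^3$

We now insert $Z^\circ$ into a multiple line, and show that the Hilbert scheme at this curve is smooth over $\operatorname{Spec}\Lambda_{p,q}$.

**Notations 2.1.** Let $(T_0:T_1:X_0:X_1)$ be coordinates on $\mathbb P^3$ and let $L$ be the line $X_0=X_1=0$. Let $V$ be the complement of the line $T_0=T_1=0$. The projection $\pi:V\to L$ is the vector bundle $\mathcal O_L(1)^2$, with zero section $L$.

Put $t=T_1/T_0$ and $x_i=X_i/T_0$. Let $o\in L$ be the point $t=0$, and put $U=L\setminus\{o\}$ and $\Delta=\operatorname{Spec}k[[t]]$. The forms $T_1^2,T_0^2$ define an exact sequence
$$0\to\mathcal M\to N_L^\vee=\mathcal O_L(-1)^2\to\mathcal L\to0,\qquad \mathcal L=\mathcal O_L(1),\quad\mathcal M=\mathcal O_L(-3).$$
Near $o$, the sheaf $\mathcal M$ is generated by $x_0-t^2x_1$. A primitive subscheme of the fibres of $\pi$ has *direction $\mathcal M$* if the linear parts of its equations span $\mathcal M$.

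We use two standard facts. First, locally free quotients of $\pi_*(\mathcal O_V/I_L^n)\otimes A$ over $U$ and over $\Delta$ glue if they agree over $A((t))$. Second, if $\mathcal E$ is a vector bundle on $L$ with $H^1(\mathcal E)=0$, then
$$\mathcal E\otimes k((t))=H^0(U,\mathcal E)+\mathcal E\otimes k[[t]].\tag{2.1.1}$$

**Proposition 2.2.** *There is a curve $D\subset V$, finite and flat of degree $n$ over $L$, such that:*

*(i) over $U$, it is primitive with direction $\mathcal M$;*

*(ii) over $\Delta$, it is the image of $Z^\circ$ under a $k[[t]]$-automorphism of the plane fixing the origin.*

*In particular $D$ is a local complete intersection supported on $L$.*

*Proof.* We proceed order by order, as in the construction of primitive curves by Bănică and Forster ([BF]). Choose linear fibre coordinates $(x',y')$ over $U$ and $(x'',y'')$ over $\Delta$, with $x'$ and $x''$ generating $\mathcal M$.

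The linear part of the equation $F$ of $Z^\circ$ is $-t^p(x+t^{q-p}y)$. So an element of $GL_2(k[[t]])$ takes $Z^\circ$ to a subscheme $Z$ whose generic fibre has direction $\mathcal M$. That fibre has equations
$$x'=\sum_{j=2}^{n-1}\varphi_j\,y'^j,\qquad y'^n=0,\qquad\text{with }\varphi_j\in k((t)).$$

Suppose that $\varphi_2,\dots,\varphi_{j-1}$ lie in $\mathcal O(U)$. Regard $\varphi_j$ as a section over $k((t))$ of $\mathcal Hom(\mathcal M,\mathcal L^j)=\mathcal O_L(j+3)$. By (2.1.1), it is the sum of a section over $U$ and a section $\psi$ over $\Delta$. Replace $Z$ by its image under
$$(x'',y'')\mapsto(x''-\psi y''^j,\ y'').$$
This leaves $\varphi_2,\dots,\varphi_{j-1}$ unchanged and subtracts $\psi$ from $\varphi_j$.

After the step $j=n-1$, all the $\varphi_j$ lie in $\mathcal O(U)$. They define a primitive subscheme over $U$, which we glue to $Z$. ∎

We fix such a curve $D$, and use (ii) to identify its restriction over $\Delta$ with $Z^\circ$.

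Every flat deformation $D_A\subset\mathbb P^3_A$ of $D$ lies in $V_A$, and is finite and flat over $L_A$. Multiplication by $X_i^j$ on $\pi_*\mathcal O_{D_A}$ therefore has a trace in $H^0(\mathcal O_L(j))\otimes A$. In other words,
$$\operatorname{tr}(x_i^j)\ \text{ is a polynomial of degree at most } j \text{ in } A[t].\tag{2.2.1}$$

We call $D_A$ *centred* if $\operatorname{tr}(x_0)=\operatorname{tr}(x_1)=0$. A translation $X_i\mapsto X_i+\ell_i$, with $\ell_i\in H^0(\mathcal O_L(1))\otimes\mathfrak m_A$, changes the trace of $X_i$ by $n\ell_i$. Every deformation is thus, in a unique way, a translate of a centred one.

**Proposition 2.3.** *Every centred deformation $D_A$ is primitive over $U_A$. Consequently its restriction over $A[[t]]$ belongs to $\mathrm{Loc}(A)$.*

*Proof.* Put $K=k(t)$. We first show that $D_A$ is primitive over $K\otimes A$, by induction on the length of $A$. The case $A=k$ is (2.2). Otherwise, choose a nonzero ideal $J\subset\mathfrak m_A$ with $\mathfrak m_AJ=0$, and assume the assertion over $A/J$.

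By Nakayama's lemma, $x_1$ generates the algebra of $D_A$ over $K\otimes A$. This algebra is therefore given by relations
$$x_1^n+c_1x_1^{n-1}+\dots+c_n=0,\qquad x_0=\varphi_0+\varphi_1x_1+\dots+\varphi_{n-1}x_1^{n-1}.$$
By the induction hypothesis, $\varphi_0$ and the $c_j$ lie in $K\otimes J$. Since $D$ has direction $\mathcal M$, we have $\varphi_1\equiv t^2$ modulo $\mathfrak m_A$. As $J^2=0$, Newton's identities give
$$\operatorname{tr}(x_1^j)=-jc_j\quad(1\le j\le n),\qquad\operatorname{tr}(x_1^j)=0\quad(j>n).$$

Suppose that some $c_j$ is nonzero, and take $j$ maximal. Then $j\ge2$, because $D_A$ is centred. Write $x_0=\varphi_0+f$, so that $x_0^j=f^j+j\varphi_0f^{j-1}$. The polynomial $f^{j-1}$ in $x_1$ has no constant term, so its trace lies in $K\otimes J$ and is killed by $\varphi_0$. The polynomial $f^j$ is $\varphi_1^jx_1^j$ plus higher powers of $x_1$, whose traces vanish by the choice of $j$. Hence
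$$\operatorname{tr}(x_0^j)=t^{2j}\operatorname{tr}(x_1^j).$$
By (2.2.1), the left side has degree at most $j$, while the right side is a nonzero polynomial divisible by $t^{2j}$. This is impossible.

So all the $c_j$ vanish. Then $n\varphi_0=\operatorname{tr}(x_0)=0$, which completes the induction.

Now take any point of $U$, and linear fibre coordinates $(x,y)$ near it such that $y$ generates $\mathcal O_D$. There $D_A$ has equations $\chi(y)=0$ and $x=\sum_{i<n}\varphi_iy^i$, with $\chi$ monic of degree $n$. The equalities $\chi=y^n$ and $\varphi_0=0$ hold over $K\otimes A$, and so they hold near the point. ∎

It remains to see that the local deformations can be globalized. For $j\ge1$, let $\mathfrak g_j$ be the direct image on $L$ of the sheaf of vector fields on $V$ which are tangent to the fibres of $\pi$ and have coefficients in $I_L^j$. Let $\mathcal T_j$ be the image of $\mathfrak g_j$ in $\pi_*N_D$, and put $\mathcal T=\mathcal T_1$. These are vector bundles on $L$.

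**Lemma 2.4.** *Over $U$, the sheaf $\mathcal T$ is the sheaf of primitive first-order deformations of $D$. Moreover $H^1(L,\mathcal T)=0$.*

*Proof.* Near a point of $U$, choose fibre coordinates, not necessarily linear, in which $I_D=(x,y^n)$. A field $\lambda\partial_x+\mu\partial_y$ in $\mathfrak g_1$ sends $x$ to $\lambda$, and sends $y^n$ to $n\mu y^{n-1}\in I_D$. Thus $\mathcal T_j$ is identified with $y^j\mathcal O_D$. For $j=1$ this is the first assertion.

It also shows that $\mathcal T_n=0$. For $1\le j<n$, the sheaf $\mathcal T_j/\mathcal T_{j+1}$ is a quotient of
$$\mathfrak g_j/\mathfrak g_{j+1}=\mathcal Hom(N_L^\vee,S^jN_L^\vee),$$
and over $U$ it is the quotient $\mathcal Hom(\mathcal M,\mathcal L^j)$. Two torsion-free quotients of a sheaf which agree generically are equal. So $\mathcal T_j/\mathcal T_{j+1}$ modulo its torsion is $\mathcal O_L(j+3)$. Each graded piece therefore has $H^1=0$, and so does $\mathcal T$. ∎

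We can now state the main result of the section.

**Proposition 2.5.** *The completed local ring of the Hilbert scheme of $\mathbb P^3$ at $D$ is a power series ring over $\Lambda_{p,q}$.*

*Proof.* The local Hilbert functor is the product of the smooth functor of translations and the closed subfunctor $\mathrm{Cen}$ of centred deformations. By (2.3) and (1.6) we have morphisms
$$\mathrm{Cen}\to\mathrm{Loc}\xrightarrow{\ \iota\ }h .$$
It suffices to prove that the composite is smooth.

Let $A'\to A$ be small with kernel $J$. Let $D_A\in\mathrm{Cen}(A)$, and let $\rho\in h(A')$ lift its image in $h(A)$. By (1.6)(i), the restriction of $D_A$ over $A[[t]]$ lifts to some $Z'\in\mathrm{Loc}(A')$ with $\iota(Z')=\rho$. Primitive subschemes form a smooth scheme over the affine curve $U$, so the restriction of $D_A$ over $U_A$ has a primitive lifting $D'_U$.

By (2.4), these two liftings differ over $A'((t))$ by an element of $\mathcal T\otimes k((t))\otimes J$. By (2.4) and (2.1.1), this element is the sum of an element of $H^0(U,\mathcal T)\otimes J$ and an element of $\mathcal T\otimes k[[t]]\otimes J$.

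We use the first summand to correct $D'_U$, which stays primitive. The second is induced by some $\xi\in\mathfrak g_1\otimes k[[t]]\otimes J$, and we use it to correct $Z'$. The resulting change in $\iota(Z')$ is obtained by applying the differential of $\iota$, tensored with $J$. It is zero by (1.6)(ii).

The corrected liftings agree over $A'((t))$, so they glue to a flat deformation over $A'$. It is generically primitive, hence centred. It lifts $D_A$ and maps to $\rho$. ∎

## §3 – Application to components of $H_{d,g}$

The aim of this section is the following statement, which contains the theorem of the introduction.

**Theorem 3.1.** *Let $\Lambda=\Lambda_{p_1,q_1}\otimes\dots\otimes\Lambda_{p_r,q_r}$ and $\nu=\sum(p_i+q_i)$. For every sufficiently large $e$ there is a smooth connected curve $C\subset\mathbb P^3$, of degree $d=2e^2-\nu$ and some genus $g$, such that*
$$\widehat{\mathcal O}_{H_{d,g},C}\simeq\Lambda[[z_1,\dots,z_N]].$$
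*The curve $C$ lies on a single component of $H_{d,g}$. This component has multiplicity $\dim_k\Lambda$, and the same description of the local ring holds at its general point.*

**Notations and generalities 3.2.** Choose disjoint lines $L_1,\dots,L_r$. On $L_i$ take the curve given by (2.2) for the pair $(p_i,q_i)$, with exceptional point $o_i$. From now on $D$ denotes the union of these curves. It is a local complete intersection of degree $\nu$. Its connected components deform independently, so (2.5) shows that $\widehat{\mathcal O}_{\mathrm{Hilb},D}$ is a power series ring over $\Lambda$.

We recall two facts on liaison. Suppose that locally Cohen–Macaulay curves $D$ and $C$ are linked by two forms $f_1,f_2$ of degree $e$.

**3.2.1.** ([PS]) For every $j$, the space $H^1(I_C(j))$ is dual to $H^1(I_D(2e-4-j))$.

**3.2.2.** ([K2]) Let $D_A$ be a flat deformation of $D$, and let $f_{1,A},f_{2,A}\in H^0(I_{D_A}(e))$ lift $f_1,f_2$. Then the ideal $(f_{1,A},f_{2,A}):I_{D_A}$ defines a flat deformation $C_A$ of $C$. This gives an isomorphism between the functors of triples $(D_A,f_{1,A},f_{2,A})$ and $(C_A,f_{1,A},f_{2,A})$.

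We take $e$ so large that $I_D(e)$ is globally generated, $2e^2>\nu$, and $H^1(I_D(j))=0$ for all $j\ge e-4$.

**Proposition 3.3.** *Two general forms $f_1,f_2\in H^0(I_D(e))$ link $D$ to a smooth connected curve $C$ with $H^1(I_C(e))=0$.*

*Proof.* Away from the lines $L_i$, the scheme $f_1=f_2=0$ is a smooth curve by Bertini's theorem.

On $L_i$, the two forms are general sections of the globally generated rank two bundle $I_D(e)\otimes\mathcal O_{L_i}$. Their determinant has simple zeros, and does not vanish at $o_i$. Where it does not vanish, $f_1,f_2$ generate $I_D$, so $C$ does not pass through that point.

On $L_i\setminus\{o_i\}$, the image of $I_D(e)$ in $N^\vee_{L_i}(e)$ is a line subbundle generated by $H^0(I_D(e))$. Two general sections have no common zero in it. At a zero of the determinant we may therefore assume that $f_1=0$ is a smooth surface and that $I_D=(f_1,G)$ locally. Write $f_2\equiv\delta G$ modulo $f_1$. Then $I_C=(f_1,\delta)$. Up to a unit, $\delta|_{L_i}$ is the determinant, so it has a simple zero. As $L_i$ lies on the surface $f_1=0$, the curve $C$ is smooth at this point.

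Finally, $C$ has degree $2e^2-\nu>0$. By (3.2.1), both $H^1(I_C)$ and $H^1(I_C(e))$ vanish. The first vanishing means that $C$ is connected. ∎

**Lemma 3.4.** *Let $R$ be a complete local noetherian $k$-algebra. If $R[[w_1,\dots,w_l]]$ is isomorphic to a power series ring over $\Lambda$, then so is $R$.*

*Proof.* Put $S=R[[w]]$. The ring $S_{\rm red}=R_{\rm red}[[w]]$ is regular, so $R_{\rm red}$ is regular. Let $z_1,\dots,z_N\in R$ lift a regular system of parameters of $R_{\rm red}$. Then $(z,w)$ is a regular system of parameters of $S_{\rm red}=S/\mathfrak m_\Lambda S$. Since $S$ is a power series ring over $\Lambda$, it follows that $S=\Lambda[[z,w]]$. Hence $R=S/(w)\simeq\Lambda[[z]]$. ∎

**Proof of Theorem (3.1).** Take $C$ as in (3.3). The functor of triples in (3.2.2) is smooth over the local Hilbert functor of $D$, because $H^1(I_D(e))=0$. It is smooth over that of $C$, because $H^1(I_C(e))=0$. The ring which pro-represents it is therefore a power series ring both over $\Lambda$ and over $\widehat{\mathcal O}_{H_{d,g},C}$. Lemma (3.4) gives the required isomorphism.

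By Artin approximation ([Ar], Corollary 2.6), the pointed schemes $(H_{d,g},C)$ and $(\operatorname{Spec}\Lambda\times\mathbb A^N,0)$ have a common étale neighbourhood. The remaining assertions follow. ∎

Taking $\Lambda=\Lambda_{2,2m-1}$, which is $k[s]/(s^m)$ by Lemma (3.6) below, gives part (A) of the theorem of the introduction. It also gives the

**Corollary 3.5.** *For every $m\ge2$ there is a component of some $H_{d,g}$ whose general curve $C$ has the following property. Every first-order deformation of $C$ extends to $k[\epsilon]/(\epsilon^m)$, and those which extend to $k[\epsilon]/(\epsilon^{m+1})$ form a hyperplane in $H^0(N_C)$.*

*Proof.* The local ring is $k[[z,s]]/(s^m)$. If $s$ is sent to $c\epsilon+\cdots$, then $s^m$ is sent to $c^m\epsilon^m$ modulo $\epsilon^{m+1}$. This is always zero modulo $\epsilon^m$. It is zero modulo $\epsilon^{m+1}$ exactly when $c=0$. ∎

### Algebraic appendix

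For completeness we prove the properties of $\Lambda_{p,q}$ used above. The computation of its length is that of [FGS].

**Lemma 3.6.** *The algebra $\Lambda_{p,q}$ is a local Artinian complete intersection, of length $\frac1{p+q}\binom{p+q}p$ and embedding dimension $p-1$. Moreover $\Lambda_{2,2m-1}\simeq k[s]/(s^m)$.*

*Proof.* Give $u_i$ and $v_i$ weight $i$. Over any $k$-algebra, expansion in powers of $t^{-1}$ shows that the following three conditions are equivalent:
$$P^q=Q^p,\qquad qP'Q-pPQ'=0,\qquad Q=t^q\,(1+u_2t^{-2}+\dots+u_pt^{-p})^{q/p}.$$

Over $k$, the first condition forces $P=(t-c)^p$ and $Q=(t-c)^q$, since $p$ and $q$ are coprime. As $P$ has no term of degree $p-1$, we get $c=0$. So $\Lambda_{p,q}$ is local Artinian.

The second condition consists of $p+q-2$ equations in as many variables, homogeneous of weights $2,\dots,p+q-1$. The algebra is thus a complete intersection. By the weighted Bézout theorem its length is $(p+q-1)!/(p!\,q!)$.

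The third condition expresses the $v_j$ in terms of the $u_i$, and requires the coefficients of the negative powers of $t$ to vanish. These coefficients have weight greater than $q$, so they have no linear terms in $u_2,\dots,u_p$. The embedding dimension is therefore $p-1$.

For $(p,q)=(2,2m-1)$ and $s=u_2$, the coefficients in question are $\binom{m-1/2}{i}s^i$ for $i\ge m$. None of these binomial coefficients is zero, so they generate the ideal $(s^m)$. ∎

## Bibliography

[Ar] M. Artin, *Algebraic approximation of structures over complete local rings*, Publ. Math. IHÉS 36 (1969), 23–58.

[Az] S. Azziz, *Exemples de composantes irréductibles et non réduites du schéma de Hilbert des courbes lisses et connexes de $\mathbb P^3$ (II)*, arXiv preprint (1997).

[BF] C. Bănică, O. Forster, *Multiplicity structures on space curves*, Contemp. Math. 58 (1986), 47–64.

[BS] D. Bourqui, J. Sebag, *The minimal formal models of curve singularities*, Internat. J. Math. 28 (2017).

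[C] D. Curtin, *Obstructions to deforming a space curve*, Trans. Amer. Math. Soc. 267 (1981), 83–94.

[Da] A. Dan, *On generically non-reduced components of Hilbert schemes of smooth curves*, arXiv:1409.6012.

[Dr] V. Drinfeld, *On the Grinberg–Kazhdan formal arc theorem*, arXiv:math/0203263.

[E] Ph. Ellia, *D'autres composantes non réduites de Hilb $\mathbb P^3$*, Math. Ann. 277 (1987), 433–446.

[F] G. Fløystad, *Determining obstructions for space curves, with applications to non-reduced components of the Hilbert scheme*, J. reine angew. Math. 439 (1993), 11–44.

[FGS] B. Fantechi, L. Göttsche, D. van Straten, *Euler number of the compactified Jacobian and multiplicity of rational curves*, J. Algebraic Geom. 8 (1999), 115–133.

[G] M. Granger, *Géométrie des schémas de Hilbert ponctuels*, Mém. Soc. Math. France 8 (1983).

[GK] M. Grinberg, D. Kazhdan, *Versal deformations of formal arcs*, Geom. Funct. Anal. 10 (2000), 543–555.

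[GP] L. Gruson, C. Peskine, *Genre des courbes de l'espace projectif (II)*, Ann. Sci. École Norm. Sup. 15 (1982), 401–418.

[K1] J. O. Kleppe, *Non-reduced components of the Hilbert scheme of smooth space curves*, Lecture Notes in Math. 1266 (1987), 181–207.

[K2] J. O. Kleppe, *Liaison of families of subschemes in $\mathbb P^n$*, Lecture Notes in Math. 1389 (1989), 128–173.

[M] D. Mumford, *Further pathologies in algebraic geometry*, Amer. J. Math. 84 (1962), 642–648.

[MP] M. Martin-Deschamps, D. Perrin, *Le schéma de Hilbert des courbes gauches localement Cohen–Macaulay n'est (presque) jamais réduit*, Ann. Sci. École Norm. Sup. 29 (1996), 757–785.

[N] H. Nasu, *Obstructions to deforming space curves and non-reduced components of the Hilbert scheme*, Publ. RIMS 42 (2006), 117–141.

[No] S. Nollet, *The Hilbert schemes of degree three curves*, Ann. Sci. École Norm. Sup. 30 (1997), 367–384.

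[PS] C. Peskine, L. Szpiro, *Liaison des variétés algébriques I*, Invent. Math. 26 (1974), 271–302.

[V] R. Vakil, *Murphy's law in algebraic geometry: badly-behaved deformation spaces*, Invent. Math. 164 (2006), 569–590.
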